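\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bdvd}{\textsc{BDVD}}
\newcommand{\fl}{\textsc{Flow Location}}
\newcommand{\problemDef}[3]{%
\begin{center}\begin{tabular}{@{}lp{12.4cm}@{}}
\multicolumn{2}{@{}l}{\textsc{#1}}\\
\textbf{Input:} & #2\\
\textbf{Task:} & #3
\end{tabular}\end{center}}

\title{Uncrossing Flows: Approximation Schemes for Bounded-Density Vertex
Deletion and Hard-Capacitated Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
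\maketitle

\begin{abstract}
In \textsc{Bounded Density Vertex Deletion} (\bdvd) one deletes as few vertices
as possible so that no remaining subgraph has more than~$\tau$ edges per vertex.
The problem is as hard to approximate as \textsc{Set Cover}, and it is W[1]-hard
for treedepth. We give a polynomial-time approximation scheme (PTAS) on every
graph class that excludes a fixed minor, with~$\tau$ part of the input.

The algorithm is local search. Its analysis rests on a separator theorem for
flows whose bound depends on the number of terminals and not on the size of the
network. On planar and bounded-genus graphs the method also handles costs and
hard capacities. For \textsc{Capacitated $k$-Median} with arbitrary demands and
capacities, it opens at most $(1+\eps)k$ facilities, violates no capacity, and
pays at most the optimal cost for~$k$ facilities. This yields a PTAS for
hard-capacitated facility location with uniform opening costs on these graphs.

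Finally, we show that \bdvd{} is W[1]-hard for the solution size on planar graphs
with $\tau=2$. Hence it has no efficient PTAS there unless
$\mathrm{FPT}=\mathrm{W}[1]$.
\end{abstract}

\section{Introduction}

The density of a graph is its number of edges divided by its number of vertices.
A densest subgraph can be found in polynomial time by flow techniques, and doing
so is a standard step in network analysis~\cite{LMFB24}. Destroying all dense
subgraphs is much harder. In \textsc{Bounded Density Vertex Deletion} (\bdvd),
introduced by Bazgan et al.~\cite{BNV25}, we have to delete as few vertices as
possible so that no subgraph of density above a target~$\tau$ remains. On
$n$-vertex graphs, the targets $0$ and $1-1/n$ give \textsc{Vertex Cover} and
\textsc{Feedback Vertex Set}. An integral target~$d$ gives
$d$-\textsc{Orientable Deletion}~\cite{HKLOS20}.

Much of what is known about \bdvd{} is negative. It is NP-hard on planar
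graphs~\cite{BNV25}. For every integer $\tau\ge2$, the best possible
approximation ratio is $\Theta(\log n)$ unless
$\mathrm{P}=\mathrm{NP}$~\cite{AJMO16,CCK25,HKLOS20}. Raupach et
al.~\cite{RBHN26} showed that, with~$\tau$ in the input, the problem is W[1]-hard
for treedepth plus feedback vertex number. For unrestricted~$\tau$ they obtained
fixed-parameter algorithms only for the very restrictive parameters vertex
integrity and max leaf number. Micl\u{a}u\c{s} et al.~\cite{MPP26} added an
algorithm for twin cover and proved hardness for treedepth plus solution size.

One may hope that sparse structure helps much more if near-optimal solutions
suffice. For \textsc{Vertex Cover} and \textsc{Feedback Vertex Set}, approximation
schemes are known on all classes that exclude a minor~\cite{CG15,LZ20}. The usual
techniques do not extend to larger targets. Bidimensionality~\cite{DH05} needs
large grids to have a large optimum, but for $\tau\ge 2$ their optimum is zero.
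Baker's layering~\cite{Baker94} needs local constraints, but a minimal subgraph
that is too dense can have arbitrarily large diameter.

The underlying obstacle is well known from another area. By a characterization of
Charikar~\cite{Cha00}, a graph has no subgraph of density above~$\tau$ exactly if
its edges can be shared out between their endpoints so that no vertex receives
more than~$\tau$. A deleted vertex may receive any amount. Thus \bdvd{} asks for
few sinks in a flow network with hard capacities, and a local change of the sinks
may force flow to be rerouted far away.

Hard capacities are a long-standing difficulty in facility location. Without
them, local search is a polynomial-time approximation scheme (PTAS) on minor-free
graphs for $k$-\textsc{Median} and for facility location with uniform opening
costs~\cite{CKM19}, and planar graphs admit a PTAS for arbitrary opening
costs~\cite{CPP19}. With them, facility location has constant-factor
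approximations in general metrics~\cite{BGG12,KPR00,PTW01}. For
\textsc{Capacitated $k$-Median}, Li obtained constant factors with $(1+\eps)k$
facilities if the capacities are uniform~\cite{Li15} or if a facility may be
opened twice~\cite{Li16}. Capacitated clustering also has quasi-polynomial-time
approximation schemes in minor-free metrics~\cite{CLPP23}, and a PTAS for uniform
capacities in the Euclidean plane~\cite{Coh20}. To our knowledge, no PTAS on
planar graphs was known for \bdvd{} or for hard-capacitated facility location,
even with uniform opening costs.

\paragraph{Our results.}
We study a common generalization of these problems, in which $k$ vertices of a
minimum-cost flow network are to be opened. We prove that local search with swaps
of size $O(1/\eps^2)$ finds $(1+\eps)k$ vertices that are at least as good as the
best~$k$ vertices (Theorem~\ref{thm:main}). This has the following consequences.
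All numbers may be given in binary, and no density bound or capacity is violated.
\begin{itemize}
\item \bdvd{} has a PTAS on $H$-minor-free graphs for every fixed~$H$, with~$\tau$
part of the input (Theorem~\ref{thm:bdvd}).
\item On planar and bounded-genus graphs, directed or not, hard-capacitated
facility location with uniform opening costs has a PTAS. For \textsc{Capacitated
$k$-Median} we reach the optimal cost with $(1+\eps)k$ facilities
(Theorem~\ref{thm:facility}).
\item \textsc{Simultaneous Source Location} has a PTAS on $H$-minor-free graphs
(Corollary~\ref{cor:ssl}). Already for bounded treewidth, the scheme of Andreev et
al.~\cite{AGGMM09} exceeds the capacities by a factor of $1+\eps$.
\end{itemize}
Section~\ref{sec:hardness} shows two limits for \bdvd. It is W[1]-hard for the
solution size on planar graphs with $\tau=2$, so the exponent of the running time
presumably has to depend on~$\eps$. Moreover, among classes closed under
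topological minors, only those that exclude a minor admit a PTAS, unless
$\mathrm{P}=\mathrm{NP}$.

We build on the analysis of local search by separators, due to Chan and
Har-Peled~\cite{CH12} and Mustafa and Ray~\cite{MR10}. Balancing two solutions
across a separator in order to respect a budget appears in~\cite{BV16,CDRS18}.
Decomposing the difference of two flows into paths is standard in capacitated
facility location~\cite{KPR00,PTW01}, and it is folklore that the paths of a
planar flow can be chosen without crossings. Our contribution is to turn such
uncrossing into a separator theorem for flows that holds in all minor-free graphs
(Theorem~\ref{thm:sep}), and to deduce from it that the optimal flow cost is an
approximately convex function of the set of open vertices
(Lemma~\ref{lem:mid}).

\paragraph{Graph theory \& problem definitions.}
We write $\rho^*(G)$ for the largest density of a nonempty subgraph of~$G$, and
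$\rho^*(G)=0$ if $G$ has no vertices. The symmetric difference of two sets is
denoted by $X\sd Y$. Digraphs may have parallel and opposite arcs but no loops.
Genus and minors of a digraph refer to its underlying simple graph. A
\emph{trail} is a directed walk that repeats no arc.

\problemDef{Bounded Density Vertex Deletion}
{A graph $G$ and a rational number $\tau\ge0$.}
{Find a smallest set $S\subseteq V(G)$ with $\rho^*(G-S)\le\tau$.}

For a vector~$x$ indexed by the arcs of a digraph, let $\partial x(v)$ be the sum
of~$x$ over the arcs entering~$v$ minus its sum over the arcs leaving~$v$. A
\emph{network} is a digraph~$D$ in which every arc~$a$ has a capacity $u_a\in\NN$
and a cost $w_a\in\NN$, and every vertex~$v$ has two nonempty closed intervals
$I_v\subseteq J_v\subseteq\RR$ with integral or infinite endpoints. For a set
$S\subseteq V(D)$ of \emph{open} vertices, an \emph{$S$-flow} is a vector~$x$ with
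\[
0\le x\le u,\qquad \partial x(v)\in J_v\ \text{ for } v\in S,\qquad
\partial x(v)\in I_v\ \text{ for } v\notin S .
\]
Let $c(S)$ be the minimum of $\sum_a w_ax_a$ over all $S$-flows, and
$c(S)=\infty$ if there is none. This is a minimum-cost flow problem. So $c(S)$ can
be computed in polynomial time and, if finite, is attained by an integral flow.
Enlarging~$S$ never increases~$c(S)$.

\problemDef{Flow Location}
{A network $D$ on $n$ vertices and an integer $k\ge0$.}
{Find a set $S\subseteq V(D)$ with $|S|\le k$ that minimizes $c(S)$.}

\paragraph{Approximation and parameterized complexity.}
A PTAS returns a $(1+\eps)$-approximate solution in polynomial time for every
fixed $\eps>0$. It is \emph{efficient} if its running time on an
instance~$\mathcal I$ is $f(1/\eps)\cdot|\mathcal I|^{O(1)}$ for a computable
function~$f$. We assume $\eps\le1$ throughout. For treewidth, FPT and W[1] we
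refer to Cygan et al.~\cite{book}.

\section{Algorithmic Results}\label{sec:algos}

Fix an integer~$g$ and a graph~$H$. Constants in $O(\cdot)$ may depend on them. We
consider two kinds of networks:
\begin{itemize}
\item[(A)] networks of Euler genus at most~$g$;
\item[(B)] $H$-minor-free networks with $J_v=\RR$ for all vertices~$v$.
\end{itemize}

\begin{theorem}\label{thm:main}
Given an instance~$\mathcal I$ of \fl{} of kind \textup{(A)} or \textup{(B)}, one
can compute in time $n^{O(1/\eps^2)}\cdot|\mathcal I|^{O(1)}$ a set~$S$ with
\[
|S|\le(1+\eps)k\qquad\text{and}\qquad c(S)\le\min_{|O|\le k}c(O).
\]
\end{theorem}

To prove this, we compare the current solution with an optimal one. Suppose they
differ in a set~$T$ of vertices. We would like to adopt the optimal solution on
half of~$T$, at the price of opening $O(\sqrt{|T|})$ further vertices. Separators
of the network are of no use here: if $T$ is scattered over a huge grid, then
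separating two halves of~$T$ takes $\Omega(|T|)$ vertices. We therefore separate
the trails along which the two flows differ.
Sections~\ref{sec:surface} and~\ref{sec:minor} show how to choose these trails.
Section~\ref{sec:local} analyzes the algorithm, and Section~\ref{sec:apps}
contains the applications.

\subsection{Flows on Surfaces}\label{sec:surface}

We view an integral flow as a digraph~$R$ with one arc per unit of flow. This
digraph is used only in the analysis, so its size does not matter. Let
$\partial_R(v)$ be the indegree of~$v$ minus its outdegree. A \emph{routing}
of~$R$ is a set of pairwise arc-disjoint trails such that every vertex~$v$ is the
last vertex of exactly $\max\{\partial_R(v),0\}$ trails and the first vertex of
exactly $\max\{-\partial_R(v),0\}$ trails. A trail \emph{links} two disjoint sets
if it has one end in each of them.

\begin{theorem}\label{thm:sep}
Let $R$ be a digraph that has Euler genus at most~$g$ or is $H$-minor-free, and
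let $T\subseteq V(R)$ be nonempty. There are a routing of~$R$ and a linear order
of~$T$ with the following property. For every prefix~$X$ of the order there is a
set~$Z$ of $O(\sqrt{|T|})$ vertices such that every trail of the routing that
links $X$ and $T\setminus X$ contains a vertex of~$Z$. In the case of bounded
genus, every such trail even has an end in~$Z$.
\end{theorem}

We construct routings by lifting. To \emph{lift} two arcs $(u,v)$ and $(v,w)$
at~$v$ means to replace them by one arc $(u,w)$, which is discarded if $u=w$. A
vertex is \emph{settled} if it has no entering arc or no leaving arc. Lifting
preserves $\partial_R$ and increases no indegree or outdegree. Hence any vertex can
be settled by lifts at that vertex, and it stays settled afterwards. At all times,
the current arcs represent arc-disjoint trails of the original digraph. Once all
vertices are settled, these trails form a routing. The next observation is
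folklore.

\begin{lemma}\label{lem:lift}
Let $v$ be a vertex of a digraph drawn without crossings in a surface. Then $v$
can be settled by lifts at~$v$ that keep the drawing free of crossings. Apart from
erasing discarded arcs, the drawing changes only in an arbitrarily small
neighborhood of~$v$.
\end{lemma}

\begin{proof}
While $v$ is not settled, some entering arc and some leaving arc are consecutive
in the cyclic order around~$v$. Join their curves and pull the resulting curve
slightly away from~$v$, into the corner between them.
\end{proof}

We obtain the order of~$T$ from treewidth bounds.

\begin{lemma}[Demaine et al.~\cite{DFHT05}]\label{lem:dom}
A graph of Euler genus at most~$\gamma$ with a dominating set of size $d\ge1$ has
treewidth at most $C_\gamma\sqrt d$, where $C_\gamma$ depends only on~$\gamma$.
\end{lemma}

\begin{lemma}\label{lem:order}
Let $F$ be a graph and $W\subseteq V(F)$. Suppose that every induced subgraph
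of~$F$ with $s\ge1$ vertices in~$W$ has a tree decomposition with bags of size at
most $\kappa\sqrt s$. Then $W$ has a linear order such that, for every
prefix~$X$, some set of at most $4\kappa\sqrt{|W|}$ vertices meets all paths
of~$F$ from~$X$ to $W\setminus X$.
\end{lemma}

\begin{proof}
We use induction on $s=|W|$, the case $s=0$ being trivial. By the standard
separator property of tree decompositions~\cite{book}, there is a set~$Z_0$ of at
most $\kappa\sqrt s$ vertices such that every component of $F-Z_0$ contains at
most $s/2$ vertices of~$W$. List $W\cap Z_0$ first. Then list the other vertices
of~$W$ component by component, using the order given by induction within each
component. A prefix splits the $W$-vertices of at most one component. The
set~$Z_0$ together with the set for that component meets all required paths. Its
size is at most $\kappa\sqrt s+4\kappa\sqrt{s/2}\le4\kappa\sqrt s$.
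\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep} for bounded genus]
Draw $R$ in a surface of Euler genus at most~$g$ and settle all vertices by
Lemma~\ref{lem:lift}. This defines the routing. Let $F$ be the graph on~$T$ in
which two vertices are adjacent if they are the ends of one of its trails. Each
trail is a single arc of the final drawing, so $F$ has Euler genus at most~$g$. By
Lemma~\ref{lem:dom}, its subgraphs on $s$ vertices have treewidth $O(\sqrt s)$.
Apply Lemma~\ref{lem:order} with $W=T$. A trail that links $X$ and $T\setminus X$
is an edge of~$F$, so one of its ends lies in the set provided for~$X$.
\end{proof}

\subsection{Flows in Minor-Free Graphs}\label{sec:minor}

A graph~$G$ is \emph{$h$-almost embeddable} if it has a set~$A$ of at most~$h$
\emph{apices} such that $G-A=G_0\cup G_1\cup\dots\cup G_m$ with $m\le h$, where
the \emph{vortices} $G_1,\dots,G_m$ are pairwise disjoint and the following holds.
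\begin{itemize}
\item The graph $G_0$ is drawn without crossings in a surface of Euler genus at
most~$h$.
\item The surface contains disjoint closed discs $\Delta_1,\dots,\Delta_m$. The
disc $\Delta_i$ meets the drawing exactly in the vertices of $V(G_0)\cap V(G_i)$.
These lie on its boundary, in the order $u_{i,1},\dots,u_{i,n_i}$.
\item The graph $G_i$ has a path decomposition $(B_{i,1},\dots,B_{i,n_i})$ with
$u_{i,j}\in B_{i,j}$ and $|B_{i,j}|\le h$.
\end{itemize}
We call a vertex \emph{ordinary} if it is neither an apex nor in a vortex. In a
tree decomposition $(\cT,\beta)$, the \emph{adhesion set} of an edge
$\sigma\sigma'$ of~$\cT$ is $\beta(\sigma)\cap\beta(\sigma')$. The \emph{torso} of
a node~$\sigma$ arises from $G[\beta(\sigma)]$ by turning the adhesion set of
every edge at~$\sigma$ into a clique.

\begin{theorem}[Robertson and Seymour~\cite{RS03}]\label{thm:rs}
For every graph~$H$ there is an integer~$h$ such that every $H$-minor-free graph
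has a tree decomposition with adhesion sets of size at most~$h$ and $h$-almost
embeddable torsos.
\end{theorem}

From now on, $h$ is this constant. We will not uncross the flow inside the
vortices. The next lemma shows that we can afford to keep them, however large
they are.

\begin{lemma}\label{lem:vortex}
An $h$-almost embeddable graph with $s$ ordinary vertices has treewidth
$O(\sqrt{s+1})$.
\end{lemma}

\begin{proof}
Inside each disc~$\Delta_i$, draw the path $u_{i,1},\dots,u_{i,n_i}$ and a new
vertex adjacent to all vertices of this path. This turns~$G_0$ into a graph~$G_0'$
of Euler genus at most~$h$. The ordinary vertices and the at most~$h$ new vertices
dominate~$G_0'$. By Lemma~\ref{lem:dom}, it has a tree decomposition of width
$O(\sqrt{s+1})$.

Add $B_{i,j}$ to every bag that originally contains~$u_{i,j}$, add the apices to
all bags, and remove the new vertices. All edges of the given graph are now
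covered. For a vertex~$v$ of~$G_i$, the vertices $u_{i,j}$ with $v\in B_{i,j}$
form a path in~$G_0'$, so the bags containing~$v$ form a subtree. We have thus
obtained a tree decomposition of width $O(\sqrt{s+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep} for $H$-minor-free digraphs]
Let $G$ be the underlying graph of~$R$, and let $(\cT,\beta)$ be a decomposition
of~$G$ as in Theorem~\ref{thm:rs}. For each vertex of~$T$ choose a node whose bag
contains it. Let $\cT'$ be the smallest subtree containing the chosen nodes. It
has at most~$|T|$ leaves. Let $U$ be the union of its bags.

Let $K\subseteq U$ consist of~$T$, of the adhesion sets of the edges of~$\cT'$,
and of all apices and vortex vertices of the torsos of nodes of~$\cT'$. We settle
the vertices in three steps: first those outside~$U$, then those in $U\setminus K$,
and finally those in~$K$.

\emph{Step 1.} Settle the vertices outside~$U$ arbitrarily. Afterwards, an arc
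with both ends in~$U$ is an original arc or represents a trail through one
component of $G-U$. The neighborhood of such a component lies in the adhesion set
of a single edge leaving~$\cT'$. In both cases, the ends of the arc are adjacent
in the torso of some node of~$\cT'$.

\emph{Step 2.} For a node~$\sigma$ of~$\cT'$ let
$V_\sigma=\beta(\sigma)\setminus K$. A vertex of~$V_\sigma$ lies in no other bag
of~$\cT'$ and is ordinary in the torso of~$\sigma$. Let $G_0$ be the embedded part
of this torso. By Step~1, every arc at a vertex of~$V_\sigma$ is parallel to an
edge of~$G_0$, or its other end is an apex of this torso or lies outside~$U$. In
particular, no arc joins two different sets~$V_\sigma$, and we can treat the nodes
independently.

In the drawing of~$G_0$, replace every edge incident with~$V_\sigma$ by the arcs
parallel to it, and keep all other edges. Draw each remaining arc at~$V_\sigma$ as
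a short stub that leads to a private copy of its other end. Now settle the
vertices of~$V_\sigma$ by Lemma~\ref{lem:lift}. None of this touches the interiors
of the discs.

Let $F_\sigma$ be the subgraph of the torso induced by $\beta(\sigma)\cap K$,
together with an edge for every newly created arc with both ends in~$K$. A new arc
that contains a stub has an end that is an apex or lies outside~$K$. All other new
arcs are drawn in the surface. Hence $F_\sigma$ is $h$-almost embeddable, with the
same apices and vortices as the torso. Let $F$ be the union of the
graphs~$F_\sigma$.

\emph{Step 3.} Settle the vertices of~$K$ arbitrarily. This defines the routing.
Consider one of its trails with both ends in~$T$. It is a concatenation of arcs
that were present after Step~2, joined at vertices of~$K$. Each of these arcs has
both ends in~$K$ and is therefore parallel to an edge of~$F$. So $F$ contains a
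walk between the ends of the trail that uses only vertices of the trail. It thus
suffices to order~$T$ so that every prefix can be separated from the rest of~$T$
in~$F$ by $O(\sqrt{|T|})$ vertices.

\emph{The order.} At every node of~$\cT'$ whose degree~$d$ in~$\cT'$ is at least
three, mark $d-2$ of its incident edges in~$\cT'$. Since $\cT'$ has at most~$|T|$
leaves, at most~$|T|$ edges are marked. Let $W$ consist of~$T$ and the adhesion
sets of the marked edges. Then $|W|\le(h+1)|T|$.

An ordinary vertex of~$F_\sigma$ lies in~$T$ or in a second bag of~$\cT'$. In the
latter case it lies in the adhesion set of an edge of~$\cT'$ at~$\sigma$. So all
but at most $2h$ ordinary vertices of~$F_\sigma$ belong to~$W$. Now let
$Y\subseteq K$ contain $s\ge1$ vertices of~$W$. Deleting the ordinary vertices
outside~$Y$ from~$F_\sigma$ leaves at most $s+2h$ ordinary vertices. By
Lemma~\ref{lem:vortex}, the graph $F_\sigma[Y\cap\beta(\sigma)]$ has treewidth
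$O(\sqrt s)$. The graph $F[Y]$ arises by gluing these graphs along cliques,
following the tree~$\cT'$, so it has treewidth $O(\sqrt s)$ as well. Apply
Lemma~\ref{lem:order} to~$F$ and~$W$, and restrict the resulting order to~$T$.
\end{proof}

\subsection{Midpoints and Local Search}\label{sec:local}

We return to a network of kind (A) or (B). The following lemma provides an
approximate midpoint of any two solutions. The error affects only the number of
open vertices and not the cost.

\begin{lemma}\label{lem:mid}
There is a constant $\lambda\ge1$, depending only on~$g$ or~$H$, such that the
following holds. Let $L$ and~$O$ be vertex sets of finite cost and let
$t=|L\sd O|$. Then there is a vertex set~$M$ with
\[
c(M)\le\frac{c(L)+c(O)}2,\qquad
|M|\le\frac{|L|+|O|}2+\lambda\sqrt t,\qquad
|M\sd L|\le\frac t2+\lambda\sqrt t .
\]
\end{lemma}

\begin{proof}
If $t=0$, take $M=L$. Otherwise, let $x$ be an optimal integral $L$-flow and $y$
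an optimal integral $O$-flow. Let $R$ contain $|y_a-x_a|$ copies of each arc~$a$,
reversed if $y_a<x_a$. Then $\partial_R=\partial y-\partial x$. Apply
Theorem~\ref{thm:sep} to~$R$ and $T=L\sd O$.

\emph{Splitting the terminals.} Let $P=O\setminus L$ and $Q=L\setminus O$. We claim
that the order of~$T$ has an interval~$X$ with
\begin{equation}\label{eq:balance}
|X|=\lfloor t/2\rfloor,\qquad
\bigl||X\cap P|-|P|/2\bigr|\le1,\qquad
\bigl||X\cap Q|-|Q|/2\bigr|\le1 .
\end{equation}
For even~$t$, slide a window of length $t/2$ from the first half of the order to
the second half. The number of elements of~$P$ in the window changes by at most
one per step, and its first and last values add up to~$|P|$. At some point it is
within $1/2$ of $|P|/2$, and then the same holds for~$Q$. For odd~$t$, ignore the
last element of the order, which adds at most $1/2$ to each error.

The interval~$X$ is the difference of two prefixes. Let $Z$ be the union of the
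two sets that Theorem~\ref{thm:sep} provides for them. Then $|Z|=O(\sqrt t)$.
Every trail that links $X$ and $T\setminus X$ contains a vertex of~$Z$, and in
kind~(A) it has an end in~$Z$.

\emph{Splitting the flow.} In kind~(B), cut every trail into pieces at each of its
visits to~$Z$. In kind~(A), let the pieces be the trails themselves. In both cases
no piece links $X\setminus Z$ and $T\setminus(X\cup Z)$. Select all pieces with an
end in $X\setminus Z$. Let $z_a$ be the number of copies of~$a$ in the selected
pieces, taken with the sign of $y_a-x_a$. Then $z_a$ lies between~$0$ and
$y_a-x_a$, so $x+z$ and $y-z$ respect the arc capacities.

The value $\partial z(v)$ is the number of selected pieces that end at~$v$ minus
the number that start there. In a routing, the trails with an end at~$v$ either
all start there or all end there. Cutting creates new ends only in~$Z$.
Therefore:
\begin{itemize}
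\item[(i)] $\partial z(v)=\partial_R(v)$ for $v\in X\setminus Z$;
\item[(ii)] $\partial z(v)=0$ for $v\in T\setminus(X\cup Z)$;
\item[(iii)] $\partial z(v)$ lies between $0$ and $\partial_R(v)$ for $v\notin Z$,
and in kind~(A) for every~$v$.
\end{itemize}
Define
\[
M_1=(L\sd X)\cup Z\qquad\text{and}\qquad M_2=\bigl(L\sd(T\setminus X)\bigr)\cup Z .
\]
We check that $x+z$ is an $M_1$-flow.
\begin{itemize}
\item On $X\setminus Z$, the set $M_1$ agrees with~$O$, and
$\partial(x+z)=\partial y$ by~(i).
\item On $T\setminus(X\cup Z)$, it agrees with~$L$, and $\partial(x+z)=\partial x$
by~(ii).
\item At a vertex $v\notin T\cup Z$, the sets $L$, $O$ and~$M_1$ prescribe the
same interval. By~(iii), the value $\partial(x+z)(v)$ lies between $\partial x(v)$
and $\partial y(v)$, and thus in this interval.
\item A vertex $v\in Z$ is open. In kind~(A), both $\partial x(v)$ and
$\partial y(v)$ lie in~$J_v$, and (iii) applies again. In kind~(B) we have
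$J_v=\RR$.
\end{itemize}
In the same way, $y-z$ is an $M_2$-flow. The two flows add up to $x+y$, so
$c(M_1)+c(M_2)\le c(L)+c(O)$. Let $M$ be the cheaper of the two sets.
By~\eqref{eq:balance},
\[
|M|\le|L|+\frac{|P|-|Q|}2+2+|Z|=\frac{|L|+|O|}2+2+|Z|
\qquad\text{and}\qquad
|M\sd L|\le\frac t2+1+|Z| .
\]
Since $2+|Z|=O(\sqrt t)$, the lemma follows.
\end{proof}

By taking midpoints repeatedly, we move from an optimal solution to a solution
close to the current one. The surplus of $\eps k$ open vertices pays for the
errors. Let
\[
r=(20\lambda/\eps)^2\qquad\text{and}\qquad k'=\lfloor(1+\eps)k\rfloor .
\]

\begin{lemma}\label{lem:step}
Let $k\ge r$. Let $L$ and $O$ be vertex sets with $|L|=k'$, $|O|\le k$ and
$c(O)\le c(L)<\infty$. Then there is a set~$L'$ with $|L'|=k'$,
$|L'\sd L|\le8r$, and
\[
c(L')-c(O)\le\Bigl(1-\frac1k\Bigr)\bigl(c(L)-c(O)\bigr).
\]
\end{lemma}

\begin{proof}
Let $O_0=O$, and let $O_{j+1}$ be the set that Lemma~\ref{lem:mid} gives for~$L$
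and~$O_j$. Write $t_j=|O_j\sd L|$, $d_j=|O_j|-|L|$ and $s_j=k/2^j$. Then
$t_0\le3k$ and $d_0\le-\lfloor\eps k\rfloor\le-\eps k/2$, and
\[
t_{j+1}\le t_j/2+\lambda\sqrt{t_j},\qquad d_{j+1}\le d_j/2+\lambda\sqrt{t_j}.
\]
Let $m$ be the largest index with $s_m\ge r$. We will use twice that
$\sum_{i\ge1}2^{-i/2}<5/2$.

The first recurrence implies $\sqrt{t_{j+1}}\le(\sqrt{t_j}+\lambda)/\sqrt2$. For
$j\le m$ we have $\sqrt{s_j}\ge20\lambda$, and therefore
\[
\sqrt{t_j}\le\sqrt{3s_j}+\tfrac52\lambda\le2\sqrt{s_j}.
\]
In particular, $t_m\le4s_m<8r$. The second recurrence now gives
$d_{j+1}/s_{j+1}\le d_j/s_j+4\lambda/\sqrt{s_j}$ for $j<m$. Summing up,
\[
\frac{d_m}{s_m}\le-\frac\eps2+\frac{4\lambda}{\sqrt{s_m}}\sum_{i=1}^m2^{-i/2}
\le-\frac\eps2+\frac{10\lambda}{\sqrt r}=0 .
\]
So $|O_m|\le k'$. The cost bound of Lemma~\ref{lem:mid} yields
$c(L)-c(O_m)\ge2^{-m}(c(L)-c(O))$, and $2^m\le k$. We obtain~$L'$ by adding
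vertices of $L\setminus O_m$ to~$O_m$ until the size is~$k'$. This increases
neither the cost nor the distance to~$L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the optimum is finite, since otherwise any output of size at
most $(1+\eps)k$ is correct. We may also assume that $H$ is a complete graph on at
least three vertices.

We first make all costs finite. Let $w^*=1+\sum_au_aw_a$. Attach to each
vertex~$v$ a new vertex~$v'$ with $I_{v'}=J_{v'}=\RR$, joined to~$v$ by two
opposite arcs of cost~$w^*$. Their capacity is the largest absolute value of a
finite endpoint of~$I_v$, or zero if there is none. The network keeps its kind,
every set now has finite cost, and opening a new vertex has no effect. An integral
flow uses a new arc exactly if its cost is at least~$w^*$. Hence the optimum is
unchanged, and a set of cost below~$w^*$ has the same cost in the original
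network once the new vertices are dropped from it.

If $k<r$, try all sets of at most~$k$ vertices. If $k'$ is at least the number of
vertices, open all of them. Otherwise, start with any set~$L$ of $k'$ vertices,
and let $C$ be its cost. In each round, replace~$L$ by a cheapest set~$L'$ with
$|L'|=k'$ and $|L'\sd L|\le8r$. Return~$L$ after $\lceil k\ln(C+1)\rceil$ rounds.

The cost never increases. By Lemma~\ref{lem:step}, as long as it exceeds the
optimum, the difference shrinks by a factor of at most $1-1/k$ per round. At the
end the difference is at most $C/(C+1)<1$. Since all costs are integers, the final
cost is at most the optimum. The number of rounds is polynomial, and each round
solves $n^{O(r)}$ minimum-cost flow problems.
\end{proof}

The algorithm needs neither a drawing nor a decomposition of the network. It
depends on $g$ or~$H$ only through the swap size.

\subsection{Density Deletion and Facility Location}\label{sec:apps}

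A \emph{fractional orientation} of a graph splits every edge into two nonnegative
shares that add up to one, one share for each endpoint. The \emph{indegree} of a
vertex is the sum of its shares.

\begin{lemma}[Charikar~\cite{Cha00}]\label{lem:charikar}
A graph~$G$ satisfies $\rho^*(G)\le\tau$ if and only if it has a fractional
orientation in which all indegrees are at most~$\tau$.
\end{lemma}

\begin{theorem}\label{thm:bdvd}
On $H$-minor-free graphs, a $(1+\eps)$-approximate solution to an
instance~$\mathcal I$ of \bdvd{} can be computed in time
$n^{O(1/\eps^2)}\cdot|\mathcal I|^{O(1)}$. The target density is part of the
input.
\end{theorem}

\begin{proof}
Let $\tau=p/q$. Direct the edges of~$G$ arbitrarily and let $\deg^+(v)$ be the
resulting outdegree of~$v$. Give every arc capacity~$q$ and cost~$0$, and set
\[
I_v=(-\infty,\;p-q\deg^+(v)],\qquad J_v=\RR .
\]
This network is of kind~(B). The vectors~$x$ with $0\le x\le q$ correspond to the
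fractional orientations of~$G$, where the head of an arc~$a$ receives the share
$x_a/q$. The indegree of~$v$ is then $\deg^+(v)+\partial x(v)/q$. So the $S$-flows
are the fractional orientations of~$G$ in which all vertices outside~$S$ have
indegree at most~$\tau$.

Such an orientation restricts to one of $G-S$ with all indegrees at most~$\tau$.
Conversely, any such orientation of $G-S$ extends to an $S$-flow by giving every
other edge entirely to an endpoint in~$S$. By Lemma~\ref{lem:charikar}, $c(S)=0$
if $\rho^*(G-S)\le\tau$, and $c(S)=\infty$ otherwise. Run the algorithm of
Theorem~\ref{thm:main} for $k=0,\dots,n$ and return the smallest set of cost zero
that it finds.
\end{proof}

In capacitated location problems we are given a digraph with nonnegative integral
arc lengths, where an undirected edge counts as two opposite arcs. Every
vertex~$v$ has a demand $b_v\in\NN$ and a capacity $U_v\in\NN$, with $U_v=0$ if no
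facility can be built there. For a set~$S$ of open facilities, every unit of
demand has to be assigned to a vertex of~$S$, and $v\in S$ may receive at
most~$U_v$ units. Different units of one vertex may go to different facilities.
The \emph{connection cost} is the total distance that the units travel.
\textsc{Capacitated $k$-Median} asks to minimize it subject to $|S|\le k$.
\textsc{Capacitated Facility Location} with uniform opening cost~$f\ge0$ asks to
minimize the connection cost plus~$f|S|$.

\begin{theorem}\label{thm:facility}
On digraphs of Euler genus at most~$g$, the following can be computed in time
$n^{O(1/\eps^2)}\cdot|\mathcal I|^{O(1)}$ for every feasible
instance~$\mathcal I$.
\begin{itemize}
\item For \textsc{Capacitated $k$-Median}: at most $(1+\eps)k$ distinct facilities
and an assignment that respects all capacities and costs at most the optimum
for~$k$ facilities.
\item For \textsc{Capacitated Facility Location} with uniform opening cost: a
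$(1+\eps)$-approximate solution.
\end{itemize}
\end{theorem}

\begin{proof}
Use the lengths as costs, give every arc capacity $\sum_vb_v$, and set
$I_v=\{-b_v\}$ and $J_v=[-b_v,\,U_v-b_v]$. This network is of kind~(A). Sending
the units of an assignment along shortest paths gives an $S$-flow of the same
cost. Conversely, an integral $S$-flow decomposes into paths and cycles, and the
paths define an assignment of at most the same cost. So $c(S)$ is the optimal
connection cost for~$S$, and the first claim is Theorem~\ref{thm:main}.

For the second claim, try all~$k$ and keep the best solution. If $O$ is optimal,
then the run with $k=|O|$ returns a set~$S$ with
$f|S|+c(S)\le(1+\eps)f|O|+c(O)$.
\end{proof}

One special case is unweighted \textsc{Vertex Cover} with hard
capacities~\cite{CN06} on graphs of bounded genus: replace each edge by a vertex
of demand one with arcs of length zero to both endpoints, and set $f=1$.

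In \textsc{Simultaneous Source Location}~\cite{AGGMM09} we are given a directed or
undirected graph with edge capacities and demands~$b_v$. We seek a smallest set of
sources of unlimited supply that can serve all demands at once. This is the case
of zero costs, $I_v=\{b_v\}$ and $J_v=\RR$. Trying all~$k$ in
Theorem~\ref{thm:main} gives the following.

\begin{corollary}\label{cor:ssl}
\textsc{Simultaneous Source Location} has a PTAS on $H$-minor-free graphs.
\end{corollary}

\section{Hardness Results}\label{sec:hardness}

We now show that two features of Theorem~\ref{thm:bdvd} are presumably necessary:
an exponent that depends on~$\eps$, and an excluded minor.

\subsection{Solution Size on Planar Graphs}

We reduce from the following problem, which is W[1]-hard for the
parameter~$\ell$~\cite[Chapter~14]{book}.

\problemDef{Grid Tiling}
{Integers $\ell,N\ge1$ and nonempty sets $S_{i,j}\subseteq\{0,\dots,N-1\}^2$ for
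$1\le i,j\le\ell$.}
{Decide whether there are numbers $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$ with
$(a_i,b_j)\in S_{i,j}$ for all $i,j$.}

The reduction passes through a planar digraph whose arcs carry lists of numbers.
This intermediate step follows the idea of Bodlaender et al.~\cite{BLP09} for
\textsc{Planar Capacitated Dominating Set}.

\begin{theorem}\label{thm:hard}
Deciding whether a planar graph~$G$ has a set~$S$ of at most~$k$ vertices with
$\rho^*(G-S)\le2$ is \textup{W[1]}-hard for the parameter~$k$.
\end{theorem}

\begin{proof}
Given an instance of \textsc{Grid Tiling}, we first build a digraph~$Q$. It has
nodes $p_{i,j}$ and $q_{i,j}$ for $1\le i,j\le\ell$ and one more node~$o$. A node
with an index $0$ or $\ell+1$ stands for~$o$. Each arc~$e$ has a
list~$\Lambda_e$:
\begin{itemize}
\item $(p_{i,j},q_{i,j})$ has the list $\{a+Nb:(a,b)\in S_{i,j}\}$, for
$1\le i,j\le\ell$;
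\item $(q_{i,j},p_{i,j+1})$ has the list $\{0,1,\dots,N-1\}$, for $1\le i\le\ell$
and $0\le j\le\ell$;
\item $(q_{i,j},p_{i+1,j})$ has the list $\{0,N,\dots,(N-1)N\}$, for
$0\le i\le\ell$ and $1\le j\le\ell$.
\end{itemize}
The digraph is planar. It arises from a grid with an outer node by splitting every
grid node in two, one for its left and upper arcs and one for its right and lower
arcs.

A \emph{list circulation} chooses $x_e\in\Lambda_e$ for every arc so that
$\partial x=0$. The number $a+Nb$ determines $a$ and~$b$. Hence conservation at
$p_{i,j}$ and $q_{i,j}$ says that, for some $(a,b)\in S_{i,j}$, the arc between
them carries $a+Nb$, both horizontal arcs carry~$a$, and both vertical arcs
carry~$Nb$. Conservation at~$o$ follows from conservation everywhere else. So a
list circulation exists if and only if we started with a yes-instance.

\emph{Construction.} The \emph{excess} of a graph is its number of edges minus
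twice its number of vertices. Thus $\rho^*\le2$ means that no subgraph has
positive excess. To attach a \emph{bud} to a vertex~$v$, take $K_5$ minus an edge
and identify one end of the missing edge with~$v$. This preserves planarity. It
adds four vertices and nine edges, so it raises the excess by one. An Eulerian
orientation of~$K_5$ in which the missing edge points to~$v$ shows that a bud can
be oriented so that $v$ receives one edge and each new vertex receives two.

Let $B=N^2$ and let $k=3\ell^2+2\ell$ be the number of arcs of~$Q$. For a
node~$v$ of~$Q$, let $r_v$ be $B$ times its outdegree. The graph~$G$ has the
following parts.
\begin{enumerate}
\item For each arc~$e$, take a path on vertices $s_{e,x}$ with $x\in\Lambda_e$.
Attach one bud to every vertex, one more to the first vertex, and one more to the
last. We call this the \emph{selector} of~$e$. It has excess one.
\item For each node~$v$, take a grid with $r_v$ rows, whose number of columns is
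fixed in the next item. In each row, attach a bud to the first vertex and a bud to
the last.
\item For each arc $e=(u,v)$ and each $x\in\Lambda_e$, join $s_{e,x}$ by $x$
\emph{port edges} to the grid of~$v$ and by $B-x$ port edges to the grid of~$u$. A
grid has one column for each of its port edges, and that edge is attached to the
bottom vertex of the column.
\end{enumerate}
Every node of~$Q$ has an outgoing arc and all list entries are below~$B$, so all
grids are nonempty. If the grid of~$v$ has $m$ columns, then it has $r_vm$
vertices, $r_v(m-1)$ horizontal edges, $r_vm$ vertical and port edges, and $2r_v$
buds. Together these contribute exactly~$r_v$ to the excess.

To draw~$G$, start with a plane drawing of~$Q$ and place the path of each selector
across its arc. Draw the port edges along the arc to its two ends. Then replace
each node by its grid, with the columns arranged in the cyclic order of the port
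edges around the node. Thus $G$ is planar, and it can be built in polynomial time.
We show that $Q$ has a list circulation if and only if $G$ has a solution of size
at most~$k$.

``$\Rightarrow$'': Let $x$ be a list circulation, and delete $s_{e,x_e}$ for every
arc~$e$. By Lemma~\ref{lem:charikar}, it suffices to orient the remaining edges
with all indegrees at most two. Orient the buds as above and the port edges
towards the grids. Orient each remaining part of a selector path away from its end
with two buds. Then all remaining vertices of the selectors have indegree at most
two.

The number of port edges deleted at the grid of~$v$ is
\begin{equation}\label{eq:ports}
\sum_{e\text{ enters }v}x_e+\sum_{e\text{ leaves }v}(B-x_e)=r_v+\partial x(v),
\end{equation}
which equals~$r_v$. Match the $r_v$ rows to the $r_v$ columns that lost their port
edge, and call the common vertex of a matched pair a \emph{pivot}. Orient every
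row towards its pivot. From its row and its buds, a pivot then receives two edges
and every other grid vertex receives one. Orient every matched column away from
its pivot and every other column upwards. From its column and its port edge, a
pivot then receives nothing and every other grid vertex receives one edge. So all
grid vertices have indegree two.

``$\Leftarrow$'': Let $S$ be a solution with $|S|\le k$. The $k$ selectors are
disjoint and have positive excess. So $S$ consists of exactly one vertex from each
selector. We define a subgraph~$Y_e$ of the selector of~$e$ that avoids~$S$. If the
deleted vertex lies on the path, remove it together with its buds. Its incident
path edges and its buds number three in total, so the excess drops by one.
Otherwise, remove the four new vertices of the bud that contains the deleted
vertex. Again the excess drops by one. In both cases $Y_e$ has excess zero and
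contains all path vertices outside~$S$.

Let $d_v$ be the number of port edges deleted at the grid of~$v$. This grid, its
buds, its remaining port edges and the graphs~$Y_e$ for the arcs~$e$ at~$v$ form a
subgraph of $G-S$ with excess $r_v-d_v$. Hence $d_v\ge r_v$ for all~$v$. On the
other hand, $\sum_vr_v=Bk$, and a deleted vertex removes $B$ port edges if it is a
path vertex and none otherwise. It follows that $S$ contains a path vertex
$s_{e,x_e}$ for every~$e$, and that $d_v=r_v$ for all~$v$. By~\eqref{eq:ports},
$x$ is a list circulation.
\end{proof}

An efficient PTAS, run with $\eps=1/(2k)$, would decide the problem of
Theorem~\ref{thm:hard} in FPT time.

\begin{corollary}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, \bdvd{} has no efficient PTAS on planar
graphs, even for $\tau=2$.
\end{corollary}

\subsection{Classes Without an Excluded Minor}

\begin{corollary}
Let $\mathcal C$ be a graph class that is closed under topological minors, and
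assume $\mathrm P\ne\mathrm{NP}$. Then \bdvd{} has a PTAS on~$\mathcal C$ if and
only if there is a graph~$H$ such that all graphs in~$\mathcal C$ are
$H$-minor-free.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:bdvd}. If no such~$H$ exists, then every cubic
graph is a minor of a graph in~$\mathcal C$. A cubic minor is a topological minor,
so $\mathcal C$ contains all cubic graphs. For $\tau=0$ the problem is
\textsc{Vertex Cover}, which is APX-hard on cubic graphs~\cite{AK00}.
\end{proof}

\section{Conclusion}

An unrestricted target density makes \bdvd{} W[1]-hard even for very restrictive
structural parameters~\cite{MPP26,RBHN26}. We showed that it is no obstacle to
approximation: one local search algorithm is a PTAS for all targets on every class
that excludes a minor. The reason is that the difference of two flows can be split
in half at few vertices, whatever the numbers involved. On surfaces, the same fact
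overcomes hard capacities in facility location.

Several questions remain. Our analysis counts vertices, so it does not cover
arbitrary deletion or opening costs. Do the weighted problems have a PTAS on planar
graphs? Next, the proof for minor-free graphs interrupts trails at inner vertices,
which requires $J_v=\RR$. We do not know whether Theorem~\ref{thm:facility} extends
to minor-free graphs, at least for demands given in unary. Finally, we leave open
whether planar \textsc{Capacitated $k$-Median} has a PTAS that opens at most~$k$
facilities.

\end{document}
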